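\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\widehat{\mathbb C}}
\newcommand{\RR}{\widehat{\mathbb R}}
\newcommand{\e}{\varepsilon}

\title{Quasipositive braidzels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition, on its braiding and twisting, for an oriented braidzel to be quasipositive. With four bands the condition amounts to seven linear inequalities. In general it is NP-complete, and it follows that recognizing strongly quasipositive knots is NP-hard.
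\end{abstract}

\maketitle

\section{Introduction}

Rudolph's \emph{braidzel} $P(\beta,t)$ (see \S2) consists of two disks joined by $k\ge2$ bands. The bands follow the strings of a braid $\beta\in B_k$, and the $i$th band has $t_i$ half-twists. The surface is orientable when the $t_i$ have the same parity, and every oriented link bounds such a surface \cite{Na}. Let $c_{ij}$ be the algebraic number of crossings of the $i$th and $j$th strings of $\beta$, and put
\[
n_{ij}=n_{ij}(\beta,t):=c_{ij}-\tfrac12(t_i+t_j)-1 .
\]
A \emph{hoop} is a simple closed curve in the Riemann sphere through the points $1,\dots,k$, up to isotopy fixing these points. Combing $\beta$ straight turns the real circle $\RR$ into a hoop $C_\beta$. To \emph{exchange} two points that are neighbors on a hoop is to apply to the hoop the clockwise half-twist about the arc between them.

\begin{thmA}
The oriented braidzel $P(\beta,t)$ is quasipositive if and only if $C_\beta$ can be obtained from $\RR$ by a sequence of exchanges in which $i$ and $j$ are exchanged exactly $n_{ij}$ times, for $1\le i<j\le k$.
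\end{thmA}

The condition involves a finite search. The next result removes the search for four bands, and shows that it cannot be removed in general unless $\mathrm P=\mathrm{NP}$.

\begin{thmB}
\textup{(1)} For $k=4$, the oriented braidzel $P(\beta,t)$ is quasipositive if and only if all $n_{ij}\ge0$ and $\sum_{i<j}n_{ij}\ge\lambda(\beta)$. Here $\lambda(\beta)$ is read off from the normal form of the image of $\beta$ in $\Z/2*\Z/3$ \textup{(}see \S4\textup{)}.

\textup{(2)} For unbounded $k$, deciding whether an oriented braidzel is quasipositive is NP-complete.
\end{thmB}

Rudolph \cite{RuP} proved that a pretzel surface, that is, a braidzel with trivial $\beta$, is quasipositive exactly when $t_i+t_j<0$ for all $i<j$. For general $\beta$ he showed that the inequalities $n_{ij}\ge0$ are necessary, and he gave a sufficient condition for non-negative $\beta$. He later asked for necessary and sufficient conditions on $(\beta,t)$ \cite[\S3.3.6]{RuS}; Theorem~A answers that question. Feller, Lewark and Lobb \cite{FLL} extended the pretzel theorem in another direction, to the surfaces produced by Seifert's algorithm, where the only obstruction is still the framing of an unknot. Baader and Ishikawa \cite{BI2} showed, using two-bridge links, that annuli do not detect quasipositivity of arbitrary surfaces. Recently Kegel and Ren \cite{KR} proved that strong quasipositivity of links is decidable, and Iida and Suzuki \cite{IS} proved that every minimal genus Seifert surface of a strongly quasipositive knot is quasipositive. With the latter result, the proof of Theorem~B shows that strong quasipositivity of knots is NP-hard to decide (Corollary~\ref{knots}).

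Theorems A and B(1) are proved in \S4, and B(2) in \S5. The new half of Theorem~A is ``only if''; the other half can also be extracted from the plumbing argument of \cite{RuP}. The method is the convex surface theory of Giroux and Honda, which Lambert-Cole and O'Donnol \cite{LO} applied to planar Legendrian $\Theta$-graphs (the case $k=3$).

\section{Braidzels, hoops, and necklaces}

Let $X=\{1,\dots,k\}\subset\RR\subset\CC$. Write $S^3=Y_0\cup(\CC\times[0,1])\cup Y_1$, where $Y_0$ and $Y_1$ are balls, and call the last coordinate $\theta$. Braids run upward from $X\times\{0\}$ to $X\times\{1\}$, strings are named by their lower ends, and $\sigma_p$ turns counterclockwise.

The braidzel $P(\beta,t)$ is the union of $k$ bands and two disks. The disks are properly embedded in $Y_0$ and $Y_1$ and are bounded by $\RR\times\{0\}$ and $\RR\times\{1\}$. The $i$th band is swept out by a short segment centered on the $i$th string, which starts in the real direction and turns counterclockwise through the total angle $t_i\pi$. We always assume that $t\in\Z^k$ has constant parity. Deleting all bands but the $i$th and $j$th leaves an unknotted annulus with framing
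\[
\tfrac12(t_i+t_j)-c_{ij}=-1-n_{ij}.
\]

Let $\varphi_\theta$ be an isotopy of $\CC$, starting at the identity, which drags $X$ along $\beta$. The hoop of $\beta$ is $C_\beta:=\varphi_1^{-1}(\RR)$. The points of $X$ cut a hoop into $k$ \emph{edges}. Appending $\sigma_p$ to $\beta$ performs the exchange along the edge $\varphi_1^{-1}([p,p+1])$ of $C_\beta$. Appending $(\sigma_{k-1}\cdots\sigma_2)\sigma_1(\sigma_{k-1}\cdots\sigma_2)^{-1}$ performs the exchange along the remaining edge. Thus a sequence of exchanges starting at $\RR$ determines a braid word $w$, and it ends at $C_w$. We call the number of times that $i$ and $j$ are exchanged the \emph{count} of the pair $i,j$.

A sequence of exchanges can be \emph{restricted} to $Q\subset X$ by forgetting the other points. An exchange of two points of $Q$ remains an exchange, and every other exchange becomes an isotopy.

Let $A\subset X$ consist of consecutive points of a hoop. To \emph{turn} $A$ is to apply the clockwise half-twist of a disk neighborhood of the arc spanned by $A$. As for Garside's half-twist braid, this is a sequence of exchanges in which each pair in $A$ occurs once.

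\begin{lemma}\label{turn}
Turning $A$ and turning $X\setminus A$ produce the same hoop.
\end{lemma}

\begin{proof}
Take the hoop to be a great circle, with the two arcs in opposite polar caps. Clockwise rotations of the two caps are rotations in opposite senses about the polar axis. So either operation leaves the hoop unchanged in the caps, and both give the same half-turn to the two edges that cross the zone between the caps.
\end{proof}

To keep track of twisting, let $D_i$ be the round disk of radius $\frac14$ about $i$. A \emph{necklace} is a simple closed curve which meets each $D_i$ in its horizontal diameter and traverses all these diameters in the same direction. Necklaces are taken up to isotopy fixing the disks.

For a necklace $N$ and $h\in\Z$, let $F_h(N)$ be the union of a disk in $Y_0$ bounded by $\RR\times\{0\}$, a disk in $Y_1$ bounded by $N\times\{1\}$, and a band with $h$ counterclockwise half-twists in each $D_i\times[0,1]$. Define $\nu_{ij}(N)$ by letting $h-\nu_{ij}(N)$ be the framing of the annulus through the $i$th and $j$th bands. This does not depend on $h$, and $\nu_{ij}(\RR)=0$.

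If $r\in\Z^k$ has constant parity, choose the isotopy $\varphi_\theta$ for $\beta$ so that it moves each $D_i$ rigidly and rotates it through the total angle $r_i\pi$. Then $N(\beta,r):=\varphi_1^{-1}(\RR)$ is a necklace with hoop $C_\beta$.

\begin{lemma}\label{neck}
The surface $F_h(N(\beta,r))$ is isotopic to $P(\beta,r+h)$, and $\nu_{ij}(N(\beta,r))=n_{ij}(\beta,r-1)$. Every necklace with hoop $C_\beta$ is $N(\beta,r)$ for some $r$. If $k\ge3$, a necklace is determined by its hoop and the numbers $\nu_{ij}$.
\end{lemma}

\begin{proof}
The map $(z,\theta)\mapsto(\varphi_\theta(z),\theta)$ extends to an orientation-preserving diffeomorphism of $S^3$ carrying the first surface to the second, band by band. Comparing framings gives the formula.

If $N$ has hoop $C_\beta$, some isotopy dragging $X$ along $\beta$ carries $N$ to $\RR$. We may make it rigid on the disks, so $N=N(\beta,r)$ for an integer vector $r$. The parity of $r$ is constant because $N$ is a necklace. Finally, for $k\ge3$ the sums $r_i+r_j$ determine $r$.
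\end{proof}

Let $E$ be a disk, and let $E',E''$ be disjoint disks in its interior. Suppose that each of the three meets the necklace $N$ in one arc, and that each $D_i$ lies in $E'$, in $E''$, or outside $E$. Choose oriented coordinates on $E$ in which $N$ is a straight line and $E',E''$ are congruent round disks centered on it. Let $\psi$ be the diffeomorphism, supported in $E$, which interchanges $E'$ and $E''$ by moving them clockwise around each other \emph{by translations}. Then $\psi(N)$ is a necklace, and we call the passage from $N$ to $\psi(N)$ a \emph{block exchange}.

If $E'$ or $E''$ contains no $D_i$, then $\psi(N)$ is isotopic to $N$. If each contains one, we speak of an \emph{exchange} of the necklace. It induces an exchange of the hoop, and every exchange of the hoop arises in this way. In general a block exchange is a flat cable of a single crossing, so it is a sequence of exchanges, one for each pair $D_i\subset E'$, $D_j\subset E''$.

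\begin{lemma}\label{count}
The counts of any sequence of exchanges from $\RR$ to $C_\beta$ are the numbers $n_{ij}(\beta,t)$ for some $t$ of constant parity. If $k\ge3$, a sequence with counts $n_{ij}(\beta,t)$ exists if and only if the necklace $N(\beta,t+1)$ can be obtained from $\RR$ by exchanges.
\end{lemma}

\begin{proof}
Consider the exchange of $i$ and $j$ on a necklace $N$. It inserts in $F_h(N)$, next to the upper disk, one positive crossing of the two flat bands $i$ and $j$. This lowers the framing of their annulus by $1$, so it raises $\nu_{ij}$ by $1$. The other $\nu$'s do not change, since the exchange becomes an isotopy when $D_i$ or $D_j$ is forgotten. So a sequence of exchanges of hoops, starting at $\RR$, lifts to necklaces, and its counts are the numbers $\nu_{ij}$ of the final necklace. Now apply Lemma~\ref{neck}.
\end{proof}

\section{Bypasses and quasipositivity}

A Seifert surface is \emph{quasipositive} if it can be built from a disk by plumbing positive Hopf annuli and taking $\pi_1$-injective subsurfaces; its boundary is then \emph{strongly quasipositive}. For a connected surface the choice of orientation is immaterial \cite[\S3]{RuP}. An unknotted annulus is quasipositive exactly when its framing is negative \cite{RuA}. Up to isotopy, the quasipositive surfaces are the ribbons of Legendrian graphs in the standard contact $S^3$ \cite{BI1,Ha}.

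Besides Giroux flexibility and Legendrian realization \cite{Gi1,Ho1}, we use the following standard facts. All contact structures are positive.

\begin{itemize}
\item[(C1)] A convex sphere in a tight manifold has connected dividing set. A convex sphere with connected dividing set bounds a unique tight ball, and two such balls glue to a tight $S^3$. The tight structure on $S^3$ is unique up to isotopy. See \cite{El} and \cite[\S1]{Ho2}.

\item[(C2)] A \emph{contact handlebody}, made of tight balls and contact $1$-handles, is a standard neighborhood of a Legendrian graph. A standard neighborhood is tight, it is a thickening of the ribbon of the graph, and its boundary is convex and divided by the boundary of the ribbon. See \cite{Gi1} and \cite[\S8]{KSV}.

\item[(C3)] Let $\Sigma$ be a compact surface. Suppose that a tight structure on $\Sigma\times[0,1]$ is $\theta$-invariant near the boundary, and that the curves $\partial\Sigma\times\{\theta\}$ are Legendrian. Then, up to isotopy relative to the boundary, it is a finite stack of bypass attachments and isotopies of the dividing set. See \cite{Gi2,Ho2} and \cite[\S2.2]{HT}.

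\item[(C4)] A bypass attachment changes the dividing set in a disk which meets it in three parallel arcs, rotating these arcs through $\pi/3$ in a fixed sense \cite[Lemma~3.12]{Ho1}. On a sphere, if the dividing set is connected before and after, then the bypass is trivial, and the layer it adds is an invariant neighborhood of the sphere \cite[\S1]{Ho2}.
\end{itemize}

Two constants, $h$ and $\e$, will depend on orientation conventions. We leave them unspecified for the moment, and determine them at the end of the section from the case of annuli.

Choose a $\theta$-invariant contact structure on $\CC\times\R$ with dividing set $\RR$, such that each $\partial D_i$ is Legendrian and the structure near each $D_i\times\R$ is a translate of one fixed model, independent of $k$. For any necklace $N$, some diffeomorphism of $\CC$ carries $\RR$ to $N$ and permutes neighborhoods of the disks by translations. It yields a second invariant structure, with dividing set $N$, which agrees with the first near the disks. Use the first structure near $\CC\times\{0\}$, the second near $\CC\times\{1\}$, and their common restriction near each $D_i\times[0,1]$. Fill in $Y_0$ and $Y_1$ with tight balls.

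Let $H(N)$ be a small neighborhood of $Y_0\cup Y_1\cup\bigcup_iD_i\times[0,1]$, with rounded convex boundary, carrying this structure. It is a contact handlebody with two $0$-handles and $k$ $1$-handles. Its dividing set consists of the parts of $\RR\times\{0\}$ and $N\times\{1\}$ outside the disks, joined by two arcs along each $1$-handle. These arcs make a number $h$ of half-twists which depends only on the fixed model. Thus $H(N)$ is a thickening of $F_h(N)$, with dividing set $\partial F_h(N)$.

\begin{lemma}\label{extend}
The surface $F_h(N)$ is quasipositive if and only if the contact structure on $H(N)$ extends to a tight contact structure on $S^3$.
\end{lemma}

\begin{proof}
If it extends, then $F_h(N)$ is isotopic to a Legendrian ribbon in the standard $S^3$, by (C1) and (C2).

Conversely, suppose that $F_h(N)$ is isotopic to such a ribbon. The isotopy may be taken to carry $H(N)$ to a standard neighborhood. Pulling back, we get a tight structure on $S^3$ for which $\partial H(N)$ is convex with dividing set $\partial F_h(N)$. By flexibility (reversing the coorientation if necessary), we may assume that it agrees with the given structure near $\partial H(N)$. The cocore disks of the $1$-handles meet the dividing set twice. So when they are made convex with Legendrian boundary in a tight structure, each is divided by a single arc. They cut $H(N)$ into two balls. By (C1), the two tight structures on $H(N)$ are isotopic relative to the boundary.
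\end{proof}

Let $\Sigma$ be $\CC$ with the interiors of the $D_i$ removed.

\begin{lemma}\label{bypass}
There is a universal sign $\e$ with the following property. If a bypass attachment along an arc in $\Sigma$ changes a necklace $N$ into a connected curve, then that curve is $\psi^{\e}(N)$ for some disks $E,E',E''$ as in \S2. Conversely, every passage from $N$ to $\psi^\e(N)$ is the effect of such an attachment.
\end{lemma}

\begin{proof}
Let $R\subset\Sigma$ be the disk in which the change occurs. Number the points of $N\cap\partial R$ from $1$ to $6$ in the sense of the rotation, so that the arcs in $R$ change from $\{16,25,34\}$ to $\{12,36,45\}$. Outside $R$ the curve consists of three disjoint arcs. Since it is connected both before and after, none of these has the same ends as an old or a new inner arc. Of the five non-crossing matchings of six points, this leaves only $\{14,23,56\}$.

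Let $E$ be the union of $R$ with neighborhoods of the two half-disks cut off by the outer arcs $23$ and $56$, including the $D_i$ on those arcs. Let $E'$ and $E''$ be disks in $E\setminus R$ which meet $N$ in subarcs of $23$ and $56$ and contain those $D_i$. The $D_i$ on the arc $14$ stay outside $E$.

Draw $E$ with $1$ at the top, $4$ at the bottom, and $E',E''$ side by side. The old curve $1,6,5,2,3,4$ goes down through $E''$, climbs diagonally, and goes down through $E'$. The new curve $1,2,3,6,5,4$ is its reflection in the vertical axis. Each is obtained from a vertical line through two disks by translating the disks a quarter-turn around each other, and the two quarter-turns have opposite senses. So the two curves differ by $\psi$ or by $\psi^{-1}$, and the sign depends only on the sense of the rotation in (C4).

For the converse, any configuration $(E,E',E'',N\cap E)$ is diffeomorphic to this one, preserving the orientation of $E$. The diffeomorphism provides the arc of attachment.
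\end{proof}

\begin{proposition}\label{main}
The surface $F_{-1}(N)$ is quasipositive if and only if the necklace $N$ can be obtained from $\RR$ by exchanges.
\end{proposition}

\begin{proof}
We first show that $F_h(N)$ is quasipositive if and only if $N$ is obtained from $\RR$ by moves of the form $\psi^\e$.

Suppose that $F_h(N)$ is quasipositive. Extend the structure on $H(N)$ tightly over $S^3$ by Lemma~\ref{extend}, and apply (C3) to $\Sigma\times[0,1]$. Each convex level $\Sigma\times\{\theta\}$ between two layers, together with the disks $D_i\times\{\theta\}$, is a convex sphere in a tight manifold. Its dividing set is therefore connected. These dividing sets lead from $\RR$ to $N$. By Lemma~\ref{bypass} and induction, each is a necklace obtained from the preceding one by a move $\psi^\e$ or an isotopy.

Conversely, given a sequence of moves, stack the corresponding bypass layers on $\Sigma\times\{0\}$. Finish with an isotopy and an application of flexibility, so as to match the given structure at $\theta=1$. This extends the structure on $H(N)$ over $S^3$. On the closed sphere each of the bypasses is trivial by (C4). Hence $Y_0\cup(\CC\times[0,1])$ is a tight ball, and the extension is tight by (C1). By Lemma~\ref{extend}, $F_h(N)$ is quasipositive.

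Now take $k=2$. The surfaces $F_h(N)$ are the unknotted annuli, with all framings. A move $\psi^\e$ changes $\nu_{12}$ by $\e$ or by $0$, and the first is always possible. So the framings of the quasipositive unknotted annuli are exactly $h,h-\e,h-2\e,\dots$. They are known to be $-1,-2,-3,\dots$. Therefore $h=-1$ and $\e=1$. The moves are thus block exchanges, and these are sequences of exchanges.
\end{proof}

\section{Characterization of quasipositive braidzel Seifert surfaces}

\begin{theorem}\label{char}
An oriented braidzel $P(\beta,t)$ is quasipositive if and only if some sequence of exchanges from $\RR$ to $C_\beta$ has counts $n_{ij}(\beta,t)$.
\end{theorem}

\begin{proof}
For $k=2$ there is only one hoop, and the condition is $n_{12}\ge0$, which says that the framing of the annulus is negative. For $k\ge3$, the braidzel is isotopic to $F_{-1}(N(\beta,t+1))$ by Lemma~\ref{neck}. Apply Proposition~\ref{main} and Lemma~\ref{count}.
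\end{proof}

\begin{remarks}
(1) For trivial $\beta$ this gives back the theorem of \cite{RuP}. Counts are non-negative, so $t_i+t_j<0$ is necessary. The empty sequence corresponds to $t=(-1,\dots,-1)$. Turning $X\setminus\{i\}$ does not change the hoop, by Lemma~\ref{turn}; it raises $t_i$ by $1$ and lowers the other entries by $1$. Exchanging $i$ with all the other points in order does not change the hoop either; it lowers $t_i$ by $2$. Suppose that all $t_i+t_j<0$, and let $t_i$ be the largest entry. If $t_i\ge-1$, use the first operation $t_i+1$ times; otherwise use it once or not at all, according to parity. The second operation then leads to $t$.

(2) Sufficiency also has a proof without contact structures. The inductive step in \cite[Proposition~4.4]{RuP} shows that inserting a positive crossing next to the upper disk preserves quasipositivity, and the isotopies of \cite[Lemma~2.2]{RuP} allow the first and last bands to be treated as neighbors.
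\end{remarks}

Now let $k=4$. Put $G=\langle u,v\mid u^2=v^3=1\rangle\cong PSL_2(\Z)$, and map $B_4$ onto $G$ by
\[
\sigma_1,\sigma_3\mapsto uv,\qquad \sigma_2\mapsto vu .
\]
The image of $\beta$ is uniquely a product in which factors $u$ alternate with factors $v$ or $v^2$. Let $\lambda(\beta)$ be the sum of the exponents of $v$ in this product.

The map to $G$ factors through the mapping class group of $(\CC,X)$, where its kernel is the Klein four-group of hyperelliptic involutions \cite[\S2.2.5]{FM}. The stabilizer of the hoop $\RR$ is dihedral of order $8$. It is generated by that four-group and the rotation $\sigma_1\sigma_2\sigma_3$, which maps to $u$. Hence hoops correspond to cosets $g\langle u\rangle$, with $C_\beta$ corresponding to the coset of the image of $\beta$.

Exchanges along opposite edges of a hoop have the same result, and the two hoops obtainable from $g\langle u\rangle$ are $gv\langle u\rangle$ and $guv\langle u\rangle$. Draw an arrow from each hoop to these two. Each arrow is realized by either of two exchanges, of complementary pairs $ij$ and $lm$. Call the partition $ij|lm$ its \emph{type}. A \emph{run} of a directed path is a maximal string of consecutive arrows of one type.

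\begin{lemma}\label{cactus}
Each hoop lies on a directed triangle whose arrows have the three different types. There is a unique shortest directed path from $\RR$ to $C_\beta$, and its length is $\lambda(\beta)$. A directed path in which every run has length at least $2$ is the shortest path between its ends.
\end{lemma}

\begin{proof}
The arrows are partitioned into directed triangles, one for each coset $g\langle v\rangle$. The incidence graph of hoops and triangles is the Bass--Serre tree of the free product $G$. So there is exactly one directed path without repeated vertices from one hoop to another. It is spelled by the normal form, with one arrow for each letter $v$. Any other directed path contains three consecutive arrows forming a triangle.

One triangle is traversed by $\sigma_1\sigma_2\sigma_1$, which exchanges the pairs $12$, $13$, $23$, and the mapping class group acts transitively on triangles. So every triangle has three different types. In particular, the middle arrow of a triangle in a path is a run of length $1$.
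\end{proof}

\begin{theorem}\label{four}
An oriented braidzel $P(\beta,t)$ with four bands is quasipositive if and only if all $n_{ij}\ge0$ and $\sum_{i<j}n_{ij}\ge\lambda(\beta)$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{char} and Lemma~\ref{cactus}. For sufficiency, realize the shortest path to $C_\beta$ by exchanges in any way. By Lemma~\ref{count} the counts are $n_{ij}(\beta,t')$ for some $t'$. For each type $ij|lm$, the sum $n_{ij}(\beta,t)+n_{lm}(\beta,t)$ exceeds the number of arrows of that type in the path by the same integer $d=\frac12\sum_p(t'_p-t_p)$. Summing over the types gives $3d=\sum n_{ij}(\beta,t)-\lambda(\beta)\ge0$.

Append $d$ triangles to the path. It now has $n_{ij}+n_{lm}$ arrows of type $ij|lm$. Realize $n_{ij}$ of them by exchanging $i$ and $j$, and the rest by exchanging $l$ and $m$. Theorem~\ref{char} applies.
\end{proof}

\begin{example}
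Let $\beta=(\sigma_1\sigma_2^{-1})^3\in B_4$. All $c_{ij}$ vanish, and $\beta\mapsto(uvuv^2)^3$, so $\lambda(\beta)=9$. Thus $P(\beta,t)$ is quasipositive if and only if all $t_i+t_j<0$ and $t_1+t_2+t_3+t_4\le-10$. In particular, the necessary condition of \cite[Corollary~4.2]{RuP} is not sufficient.
\end{example}

\section{Complexity}

Let $S_1,\dots,S_m$ be subsets of a non-empty finite set $U$, and let $q$ be a positive integer. An \emph{exact cover} is a set $J\subset\{1,\dots,m\}$ such that each $x\in U$ lies in $S_j$ for exactly one $j\in J$. We encode exact covers by means of the choice in Lemma~\ref{turn}.

Let $k=2|U|+2$. Rename the points of $X$, from left to right, as $a$, the elements $x$ of $U$, the elements $\bar x$ of a second copy $\bar U$, and $b$. Then $a$ and $b$ are neighbors on $\RR$. Put
\[
A_j=\{a\}\cup S_j\cup\{\bar x:x\in U\setminus S_j\},\qquad A'_j=X\setminus A_j,
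\]
and let $s^j\in\Z^X$ be $1$ on $A_j$ and $-1$ on $A'_j$. Fix an even integer $M>2m$. For $J\subset\{1,\dots,m\}$ define a sequence of exchanges $W_J$, starting at $\RR$, as follows. First exchange $a$ and $b$ a total of $M$ times. Then, for $j=1,\dots,m$:
\begin{itemize}
\item[(i)] sort the points other than $a,b$, exchanging each pair at most once, so that $A_j$ and $A_j'$ each consist of consecutive points;
\item[(ii)] if $j\notin J$, turn $A'_j$ twice; if $j\in J$, turn $A_j$ and then $A'_j$;
\item[(iii)] exchange $a$ and $b$ a total of $M$ times.
\end{itemize}
By Lemma~\ref{turn}, the hoop after (ii) does not depend on $J$, and $a,b$ are again neighbors on it. We use the same exchanges in (i) for all $J$. So all the $W_J$ end at one hoop $C_\beta$, where $\beta$ is the braid word determined by $W_\varnothing$.

By Lemma~\ref{count}, the counts of $W_\varnothing$ are $n_{yz}(\beta,t^\varnothing)$ for a vector $t^\varnothing$, which is unique since $k\ge3$. Adding $j$ to $J$ raises the count of the pair $y,z$ by $\frac12(s^j_y+s^j_z)$. Hence the counts of $W_J$ are $n_{yz}(\beta,t^J)$, where
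\[
t^J=t^\varnothing-\sum_{j\in J}s^j ,
\]
and every $P(\beta,t^J)$ is quasipositive. Finally put $t=t^\varnothing-s$, where
\[
s_a=q,\qquad s_b=-q,\qquad s_x=2-q,\qquad s_{\bar x}=q-2\qquad(x\in U).
\]
This vector $t$ has constant parity.

\begin{proposition}\label{reduce}
If there is an exact cover with $q$ elements, then $P(\beta,t)$ is quasipositive. If $P(\beta,t)$ is quasipositive, then there is an exact cover.
\end{proposition}

\begin{proof}
If $J$ is an exact cover with $q$ elements, then $\sum_{j\in J}s^j=s$, so $t=t^J$.

Suppose that $P(\beta,t)$ is quasipositive, and let $W$ be a sequence given by Theorem~\ref{char}. Its count for $y,z$ exceeds that of $W_\varnothing$ by $\frac12(s_y+s_z)$. In $W_\varnothing$ the point $a$ is exchanged only with $b$. So in $W$, for every $x\in U$,
\[
n_{ab}=(m+1)M,\qquad n_{x\bar x}\le m,\qquad n_{ax}=1 .
\]

Fix $x$ and restrict to $Q_x=\{a,b,x,\bar x\}$. The sequence $W_\varnothing$ becomes a directed path with runs
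\[
R_0,\ V_1,\ R_1,\ \dots,\ V_m,\ R_m .
\]
Each $R_j$ has type $ab|x\bar x$ and length $M$ or $M+1$. Each $V_j$ has length $2$; its type is $ax|b\bar x$ if $x\in S_j$, and $a\bar x|bx$ otherwise. By Lemma~\ref{cactus}, this is the unique shortest path between its ends. The restriction of $W$ has the same ends. It also has the same length, because $s$ sums to zero over $Q_x$. So it is the same path, although its arrows may be realized by different exchanges.

Call $V_j$ \emph{mixed} if $W$ realizes its two arrows by exchanging different pairs, and let $J_x$ be the set of $j$ for which $V_j$ is mixed. Since $n_{ax}=1$, there is exactly one $j\in J_x$ with $x\in S_j$. It remains to show that $J_x$ does not depend on $x$, for it is then an exact cover.

Orient $\RR$ and carry the orientation along $W$, so that each exchange transposes two neighbors in the cyclic order. Give an exchange of $a$ and $b$ the sign $+$ if, just before it, $b$ immediately follows $a$, and the sign $-$ otherwise. Call $p$ a \emph{repeat} if the $p$th and $(p+1)$st exchanges of $a$ and $b$ in $W$ have the same sign. The set of repeats does not involve $x$, but it can be computed in $Q_x$.

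Throughout each $R_j$, the points $a$ and $b$ are neighbors in $Q_x$. Exchanging them reverses their order, and exchanging $x,\bar x$ preserves it. An unmixed $V_j$ restores the cyclic order. A mixed $V_j$ interchanges the cyclic orders $(a,b,y,z)$ and $(z,y,b,a)$, where $\{y,z\}=\{x,\bar x\}$, so it reverses the order of $a$ and $b$.

Let $p_j$ be the number of exchanges of $a$ and $b$ that precede $V_j$ in $W$. The number of arrows of type $ab|x\bar x$ before $V_j$ lies between $jM$ and $jM+m$, and at most $m$ of them exchange $x$ and $\bar x$. So $|p_j-jM|\le m$. Since $M>2m$, these ranges are disjoint and lie strictly between $0$ and $(m+1)M$. By the preceding paragraph, the repeats are exactly the numbers $p_j$ with $j\in J_x$. Hence $j\in J_x$ if and only if there is a repeat within $m$ of $jM$, a condition independent of $x$.
\end{proof}

In the next theorem a braidzel is given by a word for $\beta$ and by $t$ in unary, as in a diagram of the surface.

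\begin{theorem}\label{np}
Deciding whether an oriented braidzel is quasipositive is NP-complete.
\end{theorem}

\begin{proof}
The existence of an exact cover is NP-complete when all $|S_j|=3$ and $|U|=3q$ \cite{GJ}, and in that case every exact cover has $q$ elements. With $M=2m+2$, the pair $(\beta,t)$ has polynomial size and is computed in polynomial time. So Proposition~\ref{reduce} gives NP-hardness.

A sequence as in Theorem~\ref{char} has polynomial length $\sum n_{ij}$, and serves as a certificate. One checks its counts, forms its braid word $w$, and tests whether $C_w=C_\beta$. For $k\ge3$ this means that $\beta^{-1}w$ is one of the $2k$ dihedral mapping classes preserving $\RR$. That is a word problem in the mapping class group of $(\CC,X)$. After checking the permutation and moving one point to $\infty$, it becomes a word problem in $B_{k-1}$ modulo its center, which is solvable in time polynomial in $k$ and the word length \cite[Chapter~9]{Ep}.
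\end{proof}

The following corollary is the only place where we use \cite{IS}.

\begin{corollary}\label{knots}
Deciding whether a knot, given by a diagram, is strongly quasipositive is NP-hard.
\end{corollary}

\begin{proof}
Start with an instance as in Theorem~\ref{np}. Adding a disjoint triple if necessary, assume that $|U|$ is even. Divide $U$ into pairs of neighbors on $\RR$, and likewise $\bar U$. Begin every $W_J$ with $M$ exchanges of each of these pairs $y,y'$. The restrictions to the sets $Q_x$ are unaffected, so Proposition~\ref{reduce} still holds for every even $M>2m$.

Identify $H_1(P(\beta,t))$ with $\{z\in\Z^X:\sum z_i=0\}$, and let $V$ be the Seifert form. The framings of the two-band annuli give
\[
V(z,z)=\sum_{i<j}(n_{ij}+1)z_iz_j .
\]
The antisymmetric part of $V$ is determined by the abstract surface, which is the same for all even $M$. Hence $V=V'+MV''$, where $V'$ and $V''$ do not depend on $M$, and $V''$ is symmetric with quadratic form $(m+1)z_az_b+\sum z_yz_{y'}$. This form is non-degenerate on $\R^X$. The hyperplane $\sum z_i=0$ is orthogonal to a vector with positive entries, which is not isotropic, so the form is non-degenerate on the hyperplane too. Thus $\det V$ is a polynomial of degree $k-1$ in $M$. By trying $k$ values of $M$ we can arrange that $\det V\ne0$.

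Plumb positive Hopf annuli along cocores of bands which join different boundary components, until the boundary is a knot $K$. Call the resulting surface $F$. It is quasipositive if and only if $P(\beta,t)$ is, since the latter is a $\pi_1$-injective subsurface. Its Seifert matrix is block triangular with determinant $\pm\det V\ne0$. So the Alexander polynomial of $K$ has breadth $b_1(F)$, and $F$ has minimal genus. By the theorem of Iida and Suzuki quoted in \S1, $K$ is strongly quasipositive if and only if $F$ is quasipositive. A diagram of $K$ is computed in polynomial time.
\end{proof}

\begin{remarks}
(1) No test of subbraidzels with a bounded number of bands can decide quasipositivity. Let $U$ be the vertex set of a cycle of length $2q+1$, and let the $S_j$ be its edges. There is no exact cover, so $P(\beta,t)$ is not quasipositive. For each $x$, however, there is a set $J$ of $q$ edges covering $U\setminus\{x\}$, and $t^J$ agrees with $t$ off $\{x,\bar x\}$. So every subbraidzel with at most $2q$ bands is quasipositive.

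(2) Nor can linear inequalities in $t$, with coefficients depending on $\beta$, decide it for $k=8$. Let $|U|=3$ and $q=2$, let $S_1,S_2,S_3$ be the two-element subsets, and let $S_4=\varnothing$. Again $P(\beta,t)$ is not quasipositive, but $t$ is the midpoint of $t^{\{1,2\}}$ and $t^{\{3,4\}}$.

(3) We do not know whether the condition of Theorem~\ref{char} can be tested in polynomial time for each fixed $k\ge5$.
\end{remarks}

\end{document}
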